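\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem*{note*}{Note}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the energy estimate for Ricci-flat $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a simpler proof of Ozuch's theorem that a complete noncompact Ricci-flat $4$-manifold with finite $b_2$ satisfies
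$$
\Bigl|\frac1{8\pi^2}\int_M|R|^2\dvol-b_2(M)\Bigr|\le C
$$
for a universal $C$, together with his description of the collapsed ends. We fix one covering of $M$ by balls of small energy and show that the cost of cutting $M$ along a sphere is bounded by the number of balls near that sphere. One cut proves that the energy is finite, and cuts near infinity give the rest. No chopping theorem, quantitative Sard theorem, maximal function or iteration over annuli is invoked.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{energy} of a subset $U$ of a Riemannian four-manifold is $\E(U):=(8\pi^2)^{-1}\int_U|R|^2\dvol$, where $R$ is the curvature operator on $\Lambda^2$. For a closed Einstein manifold, it equals the Euler characteristic by the Chern-Gauss-Bonnet formula. For a complete noncompact Ricci-flat manifold, one has to control the boundary terms along an exhaustion, and it is not even clear that finite topology forces finite energy. This question, raised by Sun and Zhang \cite[Conjecture 7.7]{SZ24}, was answered by Ozuch. The purpose of this article is to simplify the proof of his result.

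\begin{maintheorem}[{\cite[Theorem A]{Ozu26}}]\label{thm:main}
For a universal constant $C$, every complete noncompact Ricci-flat $4$-manifold $(M,g)$ with $b_2(M)<+\infty$ satisfies
$$b_2(M)-C\le\E(M)\le b_2(M)+C.$$
Suppose moreover that $\Vol B_r(p)=o(r^4)$ as $r\to+\infty$, where $p\in M$.
\begin{enumerate}
\item The bound $|R|\le C\,d(\cdot,p)^{-2}$ holds off a compact set. For all large $r$, the annulus $B_{2r}(p)\setminus\overline{B_r(p)}$ has a nilpotent structure \cite{CFG92} of positive rank, with orbits of extrinsic diameter $o(r)$.
\item For all large $r$, some compact region $Z_r$ with smooth boundary satisfies $B_r(p)\subset Z_r\subset B_{2r}(p)$,
$$b_0(\partial Z_r)+b_1(\partial Z_r)\le C,\qquad b_2(Z_r)\le\E(M)+C\qquad\text{and}\qquad\E(M)=\chi(Z_r)\in\mathbb Z.$$
\item When $M$ is oriented, with signature $\tau(M)$, the eta invariant of the signature operator of $\partial Z_r$ has a finite limit $\eta_\infty$, and
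$$3|\eta_\infty+\tau(M)|\le2\E(M)\le2b_2(M)+C,\qquad3|\eta_\infty|\le5b_2(M)+C.$$
\end{enumerate}
\end{maintheorem}

The proof in \cite{Ozu26} extends the chopping technique of Cheeger-Gromov \cite{CG91} and Cheeger-Tian \cite{CT06}. It bounds the geometry and topology of a cut by a weighted area, estimates the weight by a maximal function, and iterates the resulting inequality over thinner and thinner annuli. Li and Zhang \cite[Appendix A]{LZ26} gave a second proof of the energy estimates, using a local estimate on first homology and a count of balls of each dyadic size. Like \cite{Ozu26}, we take as input the $\varepsilon$-regularity theorem of \cite{CT06}, and we quote collapsing theory for (1) and the signature formula for (3).

\subsection*{Strategy of proof}

We keep the plan of \cite{Ozu26}: apply the Chern-Gauss-Bonnet formula to a region whose boundary terms, Betti numbers included, are sublinear in the energy. We also keep the dyadic count of \cite{LZ26}. Three observations shorten the rest.

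\emph{The cut comes from the usual Sard theorem.} It is the zero set of a sum of bump functions, whose coefficients are adjusted in boundedly many rounds as in \cite{CG91}. Since the metric is Ricci-flat, these sums form a compact family in exponential charts. Compactness then does the job of Yomdin's theorem, and the area bound follows from the divergence theorem, with no weight or level to select.

\emph{The Betti numbers of the cut come from a net.} A harmonic form has no zero near a point where its norm is largest, so it is determined by its values on a fine net. This is the classical Poincar\'e-Siegel argument for holomorphic sections. It is insensitive to collapse, and it replaces the mean value inequality and the lower area bounds of \cite{Ozu26}.

\emph{No iteration is needed.} To prove that the energy is finite, we are free to move the center of the ball. The standard point-picking argument finds a ball $B_r(q)$ of prescribed energy $\Lambda$ with $\E(B_{7r}(q))\le C\Lambda$, and one cut gives $\Lambda\le b_2(M)+C\Lambda^{3/4}$. Once the energy is finite, only boundedly many balls of the covering lie near a large sphere, and the theorem follows.

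\begin{note*}
Throughout, $(M,g)$ is a connected complete noncompact Ricci-flat four-manifold, possibly nonorientable, and $p\in M$. Homology has real coefficients. The letters $C,c$ stand for positive universal constants, and $C_k$ depends only on $k$. By \emph{packing} we mean the following consequence of the Bishop-Gromov inequality: an $s$-separated subset of a ball of radius $r$ has at most $C(1+r/s)^4$ points.
\end{note*}

\section{Energy, topology and boundary terms}

For a compact region $Z\subset M$ with smooth boundary $\Sigma$ and second fundamental form $\II$, put
$$b(\Sigma):=\sum_kb_k(\Sigma)\qquad\text{and}\qquad J(\Sigma):=\int_\Sigma\bigl(|R||\II|+|\II|^3\bigr)\,dA.$$
The boundary term of the Chern-Gauss-Bonnet formula is at most $CJ(\Sigma)$ in absolute value, so
\begin{equation}\label{eq:CGB}
|\E(Z)-\chi(Z)|\le CJ(\Sigma).
\end{equation}

\begin{lemma}\label{lem:top}
We have $b_2(Z)\le b_2(M)+b(\Sigma)$ and $|\E(Z)-b_2(Z)|\le C\bigl(1+b(\Sigma)+J(\Sigma)\bigr)$.
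\end{lemma}

\begin{proof}
By the Mayer-Vietoris sequence, the kernel of $H_k(Z)\to H_k(M)$ lies in the image of $H_k(\Sigma)$. Hence $b_k(Z)\le b_k(M)+b_k(\Sigma)$ for every $k$. In view of \eqref{eq:CGB}, it remains to bound $b_k(M)$ for $k\ne2$. We have $b_0(M)=1$ and $b_4(M)=0$. Finitely generated subgroups of $\pi_1(M)$ have polynomial growth of degree at most $4$ by \cite{Mil68}, so $b_1(M)\le4$. By \cite{SS01}, either $H_3(M)=0$ or $M$ is a vector bundle over a closed submanifold, so $b_3(M)\le1$.
\end{proof}

\section{A covering at the scale of energy}\label{sec:cover}

By \cite[Theorem 0.8]{CT06} and scaling, there are universal $\varepsilon\in(0,1)$ and $c_0>0$ such that, for all $x\in M$ and $s>0$,
\begin{equation}\label{eq:eps}
\E(B_s(x))\le\varepsilon\quad\Longrightarrow\quad|R|\le c_0s^{-2}\ \text{ on }B_{s/2}(x).
\end{equation}
For $\Lambda>0$, define
$$\ell_\Lambda(x):=\max\bigl\{s\le1+d(p,x)\,:\,\E(B_s(x))\le\Lambda\bigr\},\qquad\text{and put}\qquad\ell:=\ell_\varepsilon .$$
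These functions are positive, and they are $1$-Lipschitz because $B_{s-d(x,y)}(y)\subset B_s(x)$.

\subsection*{Charts}
By \eqref{eq:eps} and the local derivative estimates \cite{Shi89}, we have $|\nabla^kR|\le C_k\ell(x)^{-2-k}$ on $B_{\ell(x)/4}(x)$. Let $\sigma:=\kappa\ell$ for a small universal $\kappa\le\frac1{100}$, and set
$$\pi_x(v):=\exp_x(\sigma(x)v)\qquad\text{for }v\in T_xM\cong\R^4,\ |v|<10.$$
This map need not be injective, but it sends $\{|v|<t\}$ onto $B_{t\sigma(x)}(x)$ for $t\le10$. By the Jacobi equation (see \cite[Section 4]{Ham95}), it is a local diffeomorphism, and the metric $g_x:=\sigma(x)^{-2}\pi_x^*g$ has $C^k$ norm at most $C_k$ for every $k$. Taking $\kappa$ small makes $g_x$ as close as we wish to the Euclidean metric in $C^2$.

\subsection*{Balls}
Choose a maximal family of points $x_i$ such that the balls $B_{\sigma_i/3}(x_i)$ are disjoint, where $\sigma_i:=\sigma(x_i)$. Write $B_i:=B_{\sigma_i}(x_i)$ and $\lambda B_i:=B_{\lambda\sigma_i}(x_i)$. As $\sigma$ is $\frac1{100}$-Lipschitz, the $B_i$ cover $M$, and $\frac12\le\sigma_i/\sigma_j\le2$ whenever $3B_i$ meets $3B_j$. By packing, each $3B_i$ meets at most $m$ of the balls $3B_j$, itself included, with $m$ universal. We can therefore color the indices with $m$ colors so that the balls $3B_i$ of any one color are disjoint.

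\subsection*{Bump functions}
There are smooth functions $\psi_i\colon M\to[0,1]$ such that
\begin{equation}\label{eq:bump}
\psi_i=1\text{ on }\overline{B_i},\qquad\operatorname{supp}\psi_i\subset3B_i\qquad\text{and}\qquad|\nabla^k\psi_i|\le C_k\sigma^{-k}\text{ for all }k.
\end{equation}
Indeed, fix a smooth radial probability density $\beta$ supported in $\{|w|<\frac12\}\subset\R^4$, and mollify as in \cite{GW73}:
$$\psi_i(y):=\int_{T_yM}\mathbf 1_{2B_i}\bigl(\exp_y(\sigma_iw)\bigr)\beta(w)\,dw.$$
The first two properties are immediate. For $|v|<3$, the exponential map of $g_{x_i}$ at $v$ is $C^1$-close to $w\mapsto v+w$ on the unit ball, with bounded derivatives of every order in $(v,w)$. Using it to change variables gives $\psi_i(\pi_{x_i}(v))=\int\mathbf 1_{2B_i}(\pi_{x_i}(z))K(v,z)\,dz$, for a smooth kernel with $\|K\|_{C^k}\le C_k$. This proves the third property.

\section{Cutting along a sphere}

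For $q\in M$ and $t>0$, the balls near the sphere of center $q$ and radius $t$ are indexed by the finite set
$$I(q,t):=\{i\,:\,|d(q,x_i)-t|\le7\sigma_i\}.$$

\begin{proposition}\label{prop:cut}
Let $I=I(q,t)$. There is a compact region $Z$ with smooth boundary $\Sigma$ such that $B_t(q)\subset Z\subset B_t(q)\cup\bigcup_{i\in I}B_i$,
$$J(\Sigma)\le C\sum_{i\in I}\sigma_i^{-4}\Vol B_i\le C\,\#I\qquad\text{and}\qquad b(\Sigma)\le C\,\#I.$$
\end{proposition}

\begin{proof}
For coefficients $a_i\in[0,\frac1{4m}]$ to be chosen, let
$$F:=-\frac12+\sum_{B_i\cap B_t(q)\ne\emptyset}\psi_i+\sum_ia_i\psi_i\qquad\text{and}\qquad Z:=\{F\ge0\}.$$
Then $|\nabla^kF|\le C_k\sigma^{-k}$ by \eqref{eq:bump}, and $F\ge\frac12$ on $B_t(q)$. A point $y\in Z$ lies in $3B_j$ for some $B_j$ meeting $B_t(q)$, so $d(q,y)\le t+4\sigma_j\le t+5\sigma(y)$. If also $y\notin B_t(q)$, then any $B_i$ containing $y$ has $i\in I$. Thus $Z$ is compact and satisfies the stated inclusions, and $\{F=0\}\subset\bigcup_{i\in I}B_i$.

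\smallskip
\emph{Choice of the coefficients.} We arrange that
\begin{equation}\label{eq:transverse}
|F|+\sigma|\nabla F|\ge c\quad\text{on }M.
\end{equation}
Let $D\subset\R^4$ be the closed unit ball, and put $T(f):=\min_D(|f|+|df|)$. By the Arzel\`a-Ascoli theorem, the functions $F\circ\pi_{x_i}$ lie in a universal compact set $\mathcal K\subset C^\infty(D)$, whatever the coefficients. For $\alpha>0$, the function $f\mapsto\max_{0\le a\le\alpha}T(f+a)$ is continuous, and it is positive by Sard's theorem. Let $\mu(\alpha)>0$ be its minimum on $\mathcal K$. By \eqref{eq:bump}, there is a universal $A$ such that changing every coefficient by at most $\alpha$ changes each $T(F\circ\pi_{x_i})$ by at most $A\alpha$. Put
$$\alpha_1:=\frac1{4m}\qquad\text{and}\qquad\alpha_{j+1}:=\min\Bigl\{\alpha_j,\frac{\mu(\alpha_j)}{2A}\Bigr\}.$$
Start with all coefficients zero. In round $j=1,\dots,m$, choose $a_i\in[0,\alpha_j]$ for each $i$ of color $j$ so that $T(F\circ\pi_{x_i})\ge\mu(\alpha_j)$. This is possible because, on $\overline{B_i}$, the whole round just adds the constant $a_i$ to $F$. The later rounds together lower $T(F\circ\pi_{x_i})$ by at most $A\alpha_{j+1}\le\mu(\alpha_j)/2$. Since the $B_i$ cover $M$, we obtain \eqref{eq:transverse}.

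\smallskip
\emph{The geometric term.} By \eqref{eq:transverse}, $\Sigma=\{F=0\}$ is smooth and $|\II|\le|\nabla^2F|/|\nabla F|\le C\sigma^{-1}$. The integrand of $J(\Sigma)$ is therefore at most $C\sigma^{-3}$. The divergence theorem gives
$$\operatorname{Area}(\Sigma\cap B_i)\le C\sigma_i\int_\Sigma\psi_i|\nabla F|\,dA=-C\sigma_i\int_Z\operatorname{div}(\psi_i\nabla F)\dvol\le C\sigma_i^{-1}\Vol(3B_i).$$
Since $\Vol(3B_i)\le3^4\Vol B_i\le C\sigma_i^4$, summing over $i\in I$ bounds $J(\Sigma)$ as stated.

\smallskip
\emph{The topological term.} Let $\omega$ be a harmonic $k$-form on $\Sigma$ with $\max|\omega|=|\omega(y)|=1$. We claim that $\omega$ has no zero in $\Sigma\cap B_{\theta\sigma(y)}(y)$, for a universal $\theta>0$.

The function $f:=F\circ\pi_y$ has bounded derivatives of every order, $f(0)=0$ and $|df(0)|\ge c$. Rotate the coordinates $v=(v',v_4)$ so that $\ker df(0)=\{v_4=0\}$. By the implicit function theorem, there is a universal $\delta>0$ such that the zero set of $f$ in $\{|v'|<\delta,\ |v_4|<\delta\}$ is a graph over $\{|v'|<\delta\}$, with bounded derivatives of every order. On this graph, $\pi_y^*\omega$ is harmonic for the metric induced by $g_y$, and its norm is at most $1$, with equality at the origin. Interior elliptic estimates bound its first derivatives by $C$ over $\{|v'|\le\delta/2\}$. So it does not vanish over $\{|v'|<\theta\}$, for a universal $\theta<\delta$. Every point of $\Sigma\cap B_{\theta\sigma(y)}(y)$ is of the form $\pi_y(v)$ with $|v|<\theta$ and $f(v)=0$, and the claim follows.

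For each $i\in I$, choose a maximal $\frac12\theta\sigma_i$-separated subset of $\Sigma\cap B_i$, for the distance of $M$. The union $P$ of these sets meets $B_{\theta\sigma(y)}(y)$ for every $y\in\Sigma$, and $\#P\le C\,\#I$ by packing. By the claim, a harmonic form that vanishes on $P$ is zero. Hodge theory now gives $b_k(\Sigma)\le\binom3k\#P\le C\,\#I$.
\end{proof}

\section{Finiteness of the energy}

\begin{proposition}\label{prop:finite}
If $1\le\Lambda<\E(M)$, then $\Lambda\le b_2(M)+C\Lambda^{3/4}$. In particular, $\E(M)$ is finite whenever $b_2(M)$ is.
\end{proposition}

\begin{proof}
The energy is scale invariant, so we may rescale $g$ to have $\E(B_1(p))>\Lambda$ before making the construction of Section \ref{sec:cover}. Since $B_1(p)\subset B_{1+d(p,x)}(x)$, the balls of radii $\ell(x)$ and $\ell_\Lambda(x)$ about any point $x$ then have energy exactly $\varepsilon$ and $\Lambda$.

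There is a point $q$ such that $\ell_\Lambda\ge r/2$ on $B_{7r}(q)$, where $r:=\ell_\Lambda(q)$. Otherwise we could keep moving by at most $7\ell_\Lambda$ to a point where $\ell_\Lambda$ is less than half as large, and these points would converge to a zero of $\ell_\Lambda$. By packing, $B_{7r}(q)$ is covered by $C$ balls of radius $r/2$ centered in it. Therefore
\begin{equation}\label{eq:doubling}
\E(B_r(q))=\Lambda\qquad\text{and}\qquad\E(B_{7r}(q))\le C\Lambda.
\end{equation}

We have $\ell(q)\le r$, hence $\ell\le r+d(q,\cdot)$. It follows that $\ell<4r$ on $B_{3r}(q)$, and that $x_i\in B_{3r}(q)$ whenever $i\in I(q,t)$ with $t\le2r$. For $k\ge0$, let $n_k$ be the number of points $x_i\in B_{3r}(q)$ with $2^{1-k}r\le\ell(x_i)<2^{2-k}r$. These points are $c2^{-k}r$-separated. By packing, $n_k\le C16^k$, and no point of $M$ lies in more than $C$ of the corresponding balls $B_{\ell(x_i)}(x_i)$. Each of these balls has energy $\varepsilon$ and lies in $B_{7r}(q)$, so $n_k\le C\Lambda$ by \eqref{eq:doubling}.

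An index $i$ belongs to $I(q,t)$ only for $t$ in an interval of length $14\sigma_i$. Consequently,
$$\frac1r\int_r^{2r}\#I(q,t)\,dt\le\frac{14}r\sum_{x_i\in B_{3r}(q)}\sigma_i\le C\sum_{k\ge0}2^{-k}\min\{16^k,\Lambda\}\le C\Lambda^{3/4},$$
as one sees by splitting the last sum at $2^k=\Lambda^{1/4}$. Choose $t\in[r,2r]$ with $\#I(q,t)\le C\Lambda^{3/4}$, and let $Z\supset B_r(q)$ be the region given by Proposition \ref{prop:cut}. Lemma \ref{lem:top} yields $\Lambda\le\E(Z)\le b_2(M)+C\Lambda^{3/4}$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Energy bounds.} By Proposition \ref{prop:finite}, the energy is finite. Hence $\E(B_{d(p,x)/2}(x))\le\varepsilon$ for $x$ outside a compact set, and there \eqref{eq:eps} gives
\begin{equation}\label{eq:decay}
\tfrac12d(p,x)\le\ell(x)\le1+d(p,x)\qquad\text{and}\qquad|R(x)|\le4c_0\,d(p,x)^{-2}.
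\end{equation}
For large $r$, every $i\in I(p,r)$ therefore satisfies $B_i\subset B_{2r}(p)$ and $\sigma_i\ge cr$. By packing, $\#I(p,r)\le C$. Proposition \ref{prop:cut} with $q=p$ and $t=r$ gives a region $Z_r$ with
\begin{equation}\label{eq:final}
B_r(p)\subset Z_r\subset B_{2r}(p),\qquad b(\partial Z_r)\le C\qquad\text{and}\qquad J(\partial Z_r)\le Cr^{-4}\Vol B_{2r}(p)\le C.
\end{equation}
For large $r$, the region $Z_r$ contains cycles representing a basis of $H_2(M)$, so $H_2(Z_r)\to H_2(M)$ is onto. Together with Lemma \ref{lem:top}, this shows that
\begin{equation}\label{eq:b2}
b_2(M)\le b_2(Z_r)\le b_2(M)+C\qquad\text{and}\qquad|\E(Z_r)-b_2(Z_r)|\le C.
\end{equation}
Since $\E(Z_r)\to\E(M)$, we conclude that $|\E(M)-b_2(M)|\le C$.

\smallskip
Assume from now on that $\Vol B_r(p)=o(r^4)$. Then $J(\partial Z_r)\to0$ by \eqref{eq:final}.

\smallskip
(1) The curvature decay is in \eqref{eq:decay}. We use the theorem of \cite{CFG92} in its local form, see \cite[Theorem 2.3 and p.~499]{CT06}: for every $\delta>0$ there is $\nu>0$ such that, if $|R|\le s^{-2}$ on $B_s(x)$ and $\Vol B_s(x)\le\nu s^4$ for all $x$ in a bounded set $U$, then $U$ carries a nilpotent structure of positive rank whose orbits have extrinsic diameter at most $\delta s$. As usual, the structure is defined on a saturated neighborhood of $U$. Take $U=B_{2r}(p)\setminus\overline{B_r(p)}$ and $s=cr$. By \eqref{eq:decay} and the volume assumption, the hypotheses hold for any given $\delta$ once $r$ is large.

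\smallskip
(2) The bounds on Betti numbers follow from \eqref{eq:final} and \eqref{eq:b2}. By \eqref{eq:CGB}, the integers $\chi(Z_r)$ converge to $\E(M)$, so they equal $\E(M)$ for all large $r$.

\smallskip
(3) The surjection $H_2(Z_r)\to H_2(M)$ preserves intersection numbers, so $\tau(Z_r)=\tau(M)$ for large $r$. The signature formula \cite[Theorem 4.14]{APS75}, with the local correction for a metric that is not a product near the boundary \cite[(2.6)]{DW07}, gives
$$\Bigl|\tau(Z_r)+\eta(\partial Z_r)-\frac1{12\pi^2}\int_{Z_r}\bigl(|W^+|^2-|W^-|^2\bigr)\dvol\Bigr|\le CJ(\partial Z_r).$$
As $|W^+|^2+|W^-|^2=|R|^2$ is integrable, $\eta(\partial Z_r)$ has a finite limit $\eta_\infty$, and
$$3|\eta_\infty+\tau(M)|\le\frac1{4\pi^2}\int_M|R|^2\dvol=2\E(M)\le2b_2(M)+C.$$
Adding $3|\tau(M)|\le3b_2(M)$ gives $3|\eta_\infty|\le5b_2(M)+C$.
\end{proof}

\end{document}
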